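\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Keum's fake projective plane]
{A short proof that Keum's surface is a fake projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keum obtained a fake projective plane with an automorphism of order 7
from an elliptic surface of Ishida, by taking cyclic covers of degree 3
and 7.

We give a short proof of his theorem, based on linear algebra modulo 3
and 7. The property which makes the two covers nonsingular also forces
their first Betti numbers to vanish.
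\end{abstract}
\maketitle

\section{Introduction}

A compact complex surface other than $\bbP^2$ with $b_1=0$ and $b_2=1$ is
called a \emph{fake projective plane}. Equivalently, it is a surface of
general type with $p_g=0$ and $c_2=3$.

The first example is due to Mumford \cite{Mum}. Ishida \cite{Ishida}
described an elliptic surface $Y$ dominated by it. Starting from $Y$, Keum
\cite{K06} took a cyclic cover of degree 3 and then one of degree 7, and
proved that the resulting surface $Z$ is a fake projective plane. It has
an automorphism of order 7, with quotient birational to a Dolgachev
surface. All fake projective planes have since been classified
\cite{PY}, \cite{CS}.

The equality $c_2(Z)=3$ is immediate, and the difficulty lies in showing
that $p_g(Z)=0$. In \cite{K06} this is done by determining two possible
branch divisors and checking, for each of them, that six adjoint linear
systems are empty. The shortest earlier proof that we know is Keum's
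second one \cite[\S1 and \S2.3]{K12}. It starts from $K_Z^2=9$ and
$p_g=q$, obtains $q\le 2$ from the Castelnuovo--de Franchis theorem and
the classification of surfaces with $p_g=q=3$ (\cite{HP}, \cite{Pi}), and
ends with a computation of traces of the automorphism. The classification
is needed there because an automorphism of order 7 can act without
invariants on a rational vector space of dimension 6. The surface has also
been described as an arithmetic ball quotient by D\v{z}ambi\'c \cite{Dz},
and through computer-generated equations by Borisov \cite{Bo}.

We prove Keum's theorem (see Theorem \ref{main}) by showing directly that
$H^1(Z,\bbF_7)=0$. The surface $Z$ covers a surface $X'$ with three
singular points. It is nonsingular because every connected cyclic cover of
degree 7 of the smooth part of $X'$ is branched at all three of them. If
$H^1(Z,\bbF_7)$ were nonzero, it would contain a nonzero invariant class,
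and this class would descend to give such a cover which is unbranched at
one of the three points. The same argument handles the cover of degree 3.
No adjoint linear system is examined, and no result on irregular surfaces,
fixed point formula or ball quotient is used.

The construction is Keum's, and Lemma \ref{char} is a version modulo $p$
of his lattice arguments in \cite{K06} and \cite[\S4]{K08}. For $p=7$,
Akhmedov, Park and Yeung \cite[Proposition 4.1]{APY} give the
corresponding statement in integral homology. Relating divisible sets of
singular points to the first cohomology of a cover is an idea familiar
from Beauville's work on nodes \cite{Be}. The unipotence modulo $p$ of a
deck transformation of order $p$ is a classical tool for branched covers
of knots (see e.g.\ \cite{CG}). Our contribution is the observation, in
Lemma \ref{cover}, that these ingredients already suffice.

As in \cite{K06}, the surface $Y$, in terms of which $Z$ is defined, is
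taken from \cite{Ishida}; we offer no new construction of it. Apart from
this we use only standard facts on topology, quotient singularities and
elliptic surfaces. In particular, no result of \cite{K06}, \cite{K08} or
\cite{K12} is assumed.

\section{Covers of Dolgachev surfaces}

By a \emph{Dolgachev surface} we mean here a relatively minimal projective
elliptic surface $S\to\bbP^1$ with $p_g=q=0$ and exactly two multiple
fibres, of multiplicities 2 and 3. Such a surface is simply connected
\cite{D}. The canonical bundle formula \cite[V.12]{BHPV} shows that $6K_S$
is linearly equivalent to a fibre. Hence $K_S$ is nef, $K_S^2=0$,
$e(S)=12$ and $b_2(S)=10$.

Ishida's surface \cite{Ishida} is a Dolgachev surface $Y$ with four
reduced fibres of type $I_3$,
$$F_i=A_{i1}+A_{i2}+A_{i3},\quad i=1,2,3,4,$$
and a smooth rational curve $E$ of degree 6 over the base, such that
$$E^2=-3,\quad E\cdot A_{i3}=6\ \ (i=1,2,3),\quad E\cdot A_{41}=1,
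\quad E\cdot A_{43}=5.$$
We say that a chain $C_1,\dots,C_n$ of smooth rational curves has type
$[-C_1^2,\dots,-C_n^2]$. Thus $Y$ contains four disjoint chains: the three
chains $A_{i1},A_{i2}$ $(i=1,2,3)$ of type $[2,2]$, and the chain
$A_{42},A_{41},E$ of type $[2,2,3]$.

To treat both covers at once, let $S$ be a Dolgachev surface and let
$$D=D_1\cup D_2\cup D_3\subset S$$
be a disjoint union of three chains of length $n$, in one of the following
situations.

\medskip
\begin{itemize}
\item[(a)] $p=3$, $n=2$. Each $D_i$ has type $[2,2]$, and $S$ also
contains a chain $D_4$ of type $[2,2,3]$ disjoint from $D$.
\item[(b)] $p=7$, $n=3$. Each $D_i$ has type $[2,2,3]$.
\end{itemize}

\medskip\noindent
Contracting $D$ gives a projective surface $S'$ \cite{Ar} with three
cyclic quotient singularities $x_1,x_2,x_3$ of type $\frac1p(1,n)$
\cite[III.5]{BHPV}. Its smooth part is $S^0=S\setminus D$. Put
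$G=\pi_1(S^0)$, and let $\gamma_i\in G$ be the image of a generator of the
local fundamental group at $x_i$. Then $\gamma_i^p=1$.

\begin{lemma}\label{char}
\begin{enumerate}
\item There is a nonzero homomorphism $G\to\bbF_p$.
\item A homomorphism $G\to\bbF_p$ which vanishes on one of
$\gamma_1,\gamma_2,\gamma_3$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^1(S,\bbF_p)=0$, and $H^2(S,S^0;\bbF_p)\cong H_2(D,\bbF_p)$ by
duality. So the cohomology sequence of the pair $(S,S^0)$ reads
\begin{equation}\label{seq}
0\longrightarrow \Hom(G,\bbF_p)\overset{\delta}{\longrightarrow}
H_2(D,\bbF_p)\overset{\iota}{\longrightarrow} H_2(S,\bbF_p).
\end{equation}
The components $C$ of $D$ form a basis of $H_2(D,\bbF_p)$, and the
coefficient of $C$ in $\delta(\varphi)$ is the value of $\varphi$ on a
small loop around $C$.

If $C_1,\dots,C_n$ are the components of $D_i$ in order, put
$w_i=\sum_{j=1}^n jC_j$. In both situations
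\begin{equation}\label{w}
w_i\cdot C_j=0\ \ (j<n),\qquad w_i\cdot C_n=-p,\qquad w_i^2=-np.
\end{equation}

(1) By \eqref{seq} we must show that $\iota$ is not injective. Suppose it
is. Then the nine curves of $D\cup D_4$ in (a), or of $D$ in (b), are
linearly independent in $H_2(S,\bbF_p)$. For (a) we use here that $D_4$ is
orthogonal to $D$ and that its intersection matrix has determinant
$-7\not\equiv0\pmod 3$. The space $H_2(S,\bbF_p)$ has dimension 10 and its
intersection form is nondegenerate, so the orthogonal complement of the
nine curves is a line. By \eqref{w} this line contains $w_1,w_2,w_3$,
which are independent since $\iota$ is injective. This is absurd.

(2) Let $\varphi\in\Hom(G,\bbF_p)$. Since $\iota\delta(\varphi)=0$, the
cycle $\delta(\varphi)$ is orthogonal modulo $p$ to every component of
$D$. If $\sum c_jC_j$ is its part supported on $D_i$, then orthogonality
to the $(-2)$-curves $C_1,\dots,C_{n-1}$ gives $c_j=jc_1$. Hence
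$\delta(\varphi)$ is the reduction of $a_1w_1+a_2w_2+a_3w_3$ for some
integers $a_i$. The class of this divisor is divisible by $p$ in
$H_2(S,\bbZ)$, so its square $-np(a_1^2+a_2^2+a_3^2)$ is divisible by
$p^2$. Therefore
$$a_1^2+a_2^2+a_3^2\equiv0\pmod p.$$
If $\varphi(\gamma_i)=0$, then $\varphi$ vanishes on all loops near $D_i$,
and $a_i\equiv0$. As $-1$ is not a square modulo 3 or 7, the other two
coefficients vanish modulo $p$ as well. Thus $\delta(\varphi)=0$, and
$\varphi=0$.
\end{proof}

\begin{lemma}\label{cover}
There is a unique connected normal cyclic cover $T\to S'$ of degree $p$
which is unramified over $S^0$. It has a single point over each $x_i$, and
$T$ is a nonsingular projective surface with $H^1(T,\bbF_p)=0$. In
particular, $b_1(T)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{char}, evaluation at any one $\gamma_i$ is an isomorphism
$\Hom(G,\bbF_p)\to\bbF_p$. So $G$ has a unique normal subgroup $N$ of
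index $p$, and $N$ contains none of the $\gamma_i$. Let $T^0\to S^0$ be
the corresponding covering. A neighbourhood of $x_i$ is the quotient of a
ball in $\bbC^2$ by a group of order $p$. Since $\gamma_i\notin N$, its
preimage in $T^0$ is the punctured ball. Filling in the three punctures
gives the normal cover $T$, which is therefore nonsingular. It is
projective, being finite over $S'$, and $\pi_1(T)=\pi_1(T^0)=N$.

Put $\gamma=\gamma_1$. Since $\gamma^p=1$ and $\gamma\notin N$, we have
$$G=N\rtimes\langle\gamma\rangle.$$
Conjugation by $\gamma$ induces an operator $t$ on
$H^1(T,\bbF_p)=\Hom(N,\bbF_p)$, and $(t-1)^p=t^p-1=0$. If this space were
nonzero, it would therefore contain an element $\psi\ne0$ fixed by $t$,
that is, with $\psi(\gamma x\gamma^{-1})=\psi(x)$ for all $x\in N$. Then
$$x\gamma^k\longmapsto\psi(x)\qquad(x\in N,\ k\in\bbZ)$$
would be a nonzero homomorphism $G\to\bbF_p$ vanishing on $\gamma$,
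contrary to Lemma \ref{char}(2).
\end{proof}

Ishida's surface is in situation (a). Let $\sigma\colon Y\to Y'$ contract
its three chains of type $[2,2]$, and let
$$\tau\colon X\to Y'$$
be the cover of degree 3 given by Lemma \ref{cover}.

\begin{proposition}\label{x}
The surface $X$ is a Dolgachev surface. The preimage in $X$ of the chain
$A_{42},A_{41},E$ consists of three disjoint chains of type $[2,2,3]$.
\end{proposition}

\begin{proof}
Lemma \ref{cover} gives $q(X)=0$. Each contracted chain has Euler number
3, so $e(X)=3(12-9)+3=12$. As $Y'$ has only rational double points and
$\tau$ is unramified away from them, $K_Y=\sigma^*K_{Y'}$ and
$K_X=\tau^*K_{Y'}$. Hence $K_X$ is nef and $K_X^2=0$. So $X$ is minimal,
and $p_g(X)=0$ by Noether's formula.

The elliptic fibration of $Y$ descends to $Y'$, and its composite with
$\tau$ is a morphism $g\colon X\to\bbP^1$. Since $\tau$ is unramified
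outside three points, every component of a fibre of $g$ has the same
multiplicity as its image in $Y'$. In particular, the fibre lying over
$\sigma(F_1)=\sigma(A_{13})$ is reduced. It is also connected, because
each of its components maps onto $\sigma(A_{13})$ and so passes through
the single point over $x_1$. The finite map in the Stein factorization of
$g$ thus has degree 1, and all fibres of $g$ are connected. A general
fibre is an unramified cover of an elliptic curve. So $g$ is an elliptic
fibration with exactly two multiple fibres, of multiplicities 2 and 3.

Finally, the chain $A_{42},A_{41},E$ is simply connected and lies in the
smooth part of $Y'$, so $\tau$ is a trivial covering over a neighbourhood
of it.
\end{proof}

\section{The fake projective plane}

By Proposition \ref{x}, the surface $X$ is in situation (b). Let $X\to X'$
contract its three chains of type $[2,2,3]$, let $X^0$ be the smooth part
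of $X'$, and let
$$\pi\colon Z\to X'$$
be the cover of degree 7 given by Lemma \ref{cover}. By the uniqueness in
that lemma, $X$ and $Z$ are the surfaces so denoted in \cite{K06}. By
construction $Z$ has an automorphism of order 7. It is birational to a
cyclic cover of degree 7 of the Dolgachev surface $X$, namely the
normalization of $X$ in $\bbC(Z)$.

\begin{theorem}[Keum]\label{main}
The surface $Z$ is of general type, with $p_g(Z)=0$ and $c_2(Z)=3$. It is
a fake projective plane.
\end{theorem}

We begin with the Betti numbers.

\begin{lemma}\label{betti}
$b_1(Z)=0$, $b_2(Z)=1$, $c_2(Z)=3$ and $p_g(Z)=0$.
\end{lemma}

\begin{proof}
Each contracted chain has Euler number 4, so
$$c_2(Z)=e(Z)=7(12-12)+3=3.$$
By Lemma \ref{cover}, $b_1(Z)=0$, and hence $b_2(Z)=1$. Since
$2p_g(Z)\le b_2(Z)$, we get $p_g(Z)=0$.
\end{proof}

\begin{lemma}\label{ample}
$K_Z$ is ample.
\end{lemma}

\begin{proof}
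Let $F$ be a general fibre of $g$, so that $6K_X\sim F$. Over $X^0$ the
map $\pi$ is unramified, and $\pi^{-1}(X^0)$ is the complement of three
points in $Z$. Hence $6K_Z$ is linearly equivalent to the closure of
$\pi^{-1}(F\cap X^0)$. This is a nonzero effective divisor on a projective
surface with $b_2=1$, so it is ample.
\end{proof}

In particular $Z$ is of general type and is not $\bbP^2$. Together with
Lemma \ref{betti}, this proves Theorem \ref{main}.

\end{document}
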